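\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}[1][Proof]{\noindent{\em #1:}}{\hfill$\Box$\par\medskip}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\epsilon}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\claim}[1]{\par\smallskip\noindent\underline{#1}\hspace{1em}}

\begin{document}

\begin{center}
{\Large\bf Polyhedral renormings of modular sequence spaces\\[1mm] and of their quotients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Leung proved that the Orlicz sequence space $h_M$ has an equivalent polyhedral norm when $M(Kt)/M(t)\to\infty$ as $t\to0$ for some $K$. We show that the same hypothesis makes every quotient of $h_M$ isomorphically polyhedral, and even isomorphic to a subspace of $C(\omega^\omega)$. For this conclusion the hypothesis is also necessary. More generally, we characterize the modular (Musielak--Orlicz) sequence spaces, over any index set, all of whose quotients are isomorphically polyhedral. In the same generality we determine when the space itself is isomorphically polyhedral. The two criteria differ only in the order of two quantifiers, and they are not equivalent.
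\end{abstract}

A norm on a real Banach space is called {\em polyhedral} when all finite dimensional sections of its unit ball are polytopes. Spaces that admit an equivalent norm of this kind are {\em isomorphically polyhedral}. For Orlicz sequence spaces the basic result is the following \cite[Theorems 4 and 5]{L1}.

\begin{thm}\label{leung}
{\rm (Leung)} For a non-degenerate Orlicz function $M$, the space $h_M$ is isomorphically polyhedral provided that
\begin{equation}\label{LC}
\lim_{t\to0}\frac{M(Kt)}{M(t)}=\infty\quad\mbox{for some }K<\infty .
\end{equation}
It is not isomorphically polyhedral if a single sequence $t_n\downarrow0$ makes $M(Kt_n)/M(t_n)$ bounded for every $K$.
\end{thm}

Leung suggested that (\ref{LC}) might be the exact condition. He later proved that it holds if and only if $h_M$ embeds into $C(L)$ for a countable compact space $L$, and that $C(\omega^\omega)$ then suffices \cite{L2}. H\'ajek and Johanis \cite{HJ} constructed an $M$ failing (\ref{LC}) for which $h_M$ has a bump function depending locally on finitely many coordinates. They left open whether their space is isomorphically polyhedral. Fonf, Pallar\'es, Smith and Troyanski extended the first half of Theorem \ref{leung} to uncountable index sets \cite{FPST1}. Sufficient conditions for certain modular spaces, including a result of Dew, are discussed in \cite{FPST2}.

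Isomorphic polyhedrality passes to subspaces but not to quotients: Gasparis \cite{G} found isomorphically polyhedral spaces with unconditional bases that have $\ell^p$, $1<p<\infty$, as a quotient. Likewise, a quotient of $C(\omega^\omega)$ need not embed into any $C(L)$ with $L$ countable \cite{A}. In the positive direction, Johnson and Zippin \cite{JZ} showed that the quotients of $c_0$ embed into $c_0$, and Odell \cite{O} showed that those of Schreier's space are $c_0$-saturated.

Our main result is that {\em condition {\rm(\ref{LC})} holds if and only if every quotient of $h_M$ is isomorphically polyhedral}, and that all the quotients then embed into $C(\omega^\omega)$. We obtain it from a theorem on arbitrary modular sequence spaces. The tool is a general embedding theorem for quotients, proved in \S1. In \S2 we determine when a modular sequence space is isomorphically polyhedral (Theorem \ref{space}) and when all its quotients are (Theorem \ref{quot}). No regularity of the Orlicz functions and no separability is assumed. The example in \S3 shows that the two properties differ already for Orlicz spaces.

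We write $U_E$ for the closed unit ball of $E$, and $E'$ for its dual.\medskip

\noindent{\bf Definition\ } (1) A set $W\subseteq U_{E'}$ is a {\em boundary} if each $x\in E$ satisfies $\|x\|=f(x)$ for some $f\in W$.\\
(2) An {\em LFC bump} on $E$ is a nonzero real function $b$ with bounded support that depends locally on finitely many coordinates. That is, for each point there are a neighborhood $O$ and $f_1,\dots,f_d\in E'$ such that $b(u)=b(v)$ whenever $u,v\in O$ and $f_i(u)=f_i(v)$ for all $i$. Continuity is not required.\medskip

By a theorem of Fonf \cite{F1,F2}, a separable isomorphically polyhedral space has an equivalent norm with a countable boundary. In the other direction we use two special cases of \cite[Theorem 7 and Example 6]{FPST2}.

\begin{thm}\label{fpst}
{\rm (Fonf, Pallar\'es, Smith, Troyanski)} Let $E$ have a boundary $W$ satisfying one of the following conditions.\\
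(a) $W$ is a countable union of weak$^*$ compact sets, and also a countable union of relatively weak$^*$ discrete sets.\\
(b) The members of $W$ are finitely supported with respect to an unconditional basis of $E$, of any cardinality.\\
Then $E$ is isomorphically polyhedral and has an LFC bump.
\end{thm}

The cited theorem gives an equivalent polyhedral norm with a boundary whose weak$^*$ accumulation points are $<1$ at every point of the unit sphere. By compactness, this norm is the maximum of finitely many functionals near each nonzero point. A suitable function of the norm is therefore an LFC bump.

Suppose that $(e_\gamma)_{\gamma\in\Gamma}$ is a $1$-unconditional basis of $E$. For $f\in E'$ we put $f_\gamma=f(e_\gamma)$ and $\|f\|_\infty=\sup_\gamma|f_\gamma|$. The restrictions of $x\in E$ and $f\in E'$ to a set $A\subseteq\Gamma$ are written $x1_A$ and $f1_A$. The Cantor--Bendixson derivatives of a compact space $L$ are denoted by $L^{(\alpha)}$, and $L$ has {\em finite height} if $L^{(n)}=\emptyset$ for some $n\in\N$. Embeddings are isomorphic embeddings. For other terminology see \cite{LT}.

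\section{An embedding theorem}

The second hypothesis below says that increasingly flat pieces of a functional add up as they would in $\ell^1$.

\begin{thm}\label{embed}
Let $E$ have a normalized $1$-unconditional basis $(e_\gamma)_{\gamma\in\Gamma}$ with the following properties.\\
(i) For every $\delta>0$ there is $\nu(\delta)\in\N$ such that each $f\in U_{E'}$ has at most $\nu(\delta)$ coordinates of modulus greater than $\delta$.\\
(ii) There are $B<\infty$ and positive numbers $\delta_1,\delta_2,\dots$ such that
\[ \sum_{k=1}^\infty\|f1_{A_k}\|\le B \]
whenever $f\in U_{E'}$, the sets $A_k\subseteq\Gamma$ are disjoint, and $\|f1_{A_k}\|_\infty\le\delta_k$ for all $k$.\\
Then every quotient of $E$ embeds, with distortion at most $\frac32(B+4)$, into a space $C(L)$, where $L$ is compact and $L^{(\omega)}$ has at most one point. If $\Gamma$ is countable, $C(L)$ may be replaced by $C(\omega^\omega)$.
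\end{thm}

We assume (i) and (ii) for the rest of the section. Given $\ep>0$, take an integer $k>B/\ep$ and put $m(\ep)=k+\nu(\min_{j\le k}\delta_j)$. For $f\in U_{E'}$ and disjoint sets $A_i$ we have
\begin{equation}\label{count}
\#\{i:\|f1_{A_i}\|>\ep\}<m(\ep).
\end{equation}
Otherwise, by (i), $k$ of these sets would satisfy $\|f1_{A_i}\|_\infty\le\min_{j\le k}\delta_j$, and (ii) would fail. It follows from (\ref{count}) that the basis is shrinking: every $f\in E'$ is the norm limit of its restrictions to finite sets. In particular, $f$ has countable support.

Call $G\subseteq E'$ {\em null} if it is bounded, contains $0$, and $\{g\in G:|g_\gamma|>c\}$ is finite for all $\gamma\in\Gamma$ and $c>0$. A null set is weak$^*$ compact and has no accumulation point other than $0$. It is countable if $\Gamma$ is.

The dual of a quotient of $E$ need not be stable under restrictions. The next lemma provides a substitute. Its first step is the blocking technique of Johnson and Zippin; see \cite{JZ,J}.

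\begin{lem}\label{cut}
Let $V$ be a weak$^*$ closed subspace of $E'$, and let $0<\ep_n\le1$ for $n\in\N$. There is a null set $G\subseteq 2U_V$ with the following property. For each $f\in U_V$ there are disjoint finite sets $J_n$, possibly empty, which cover the support of $f$, and there are $g_n\in G$, such that $\|f1_{J_n}-g_n\|\le\ep_n$ for all $n$.
\end{lem}

\begin{pf}
\claim{Case 1}$\Gamma$ is countable.\\
If $\Gamma$ is finite, a finite $\ep_1$-net of $U_V$ containing $0$ will do. So let $\Gamma=\N$. We may assume that $\ep_n$ decreases to $0$. Put $q_{-1}=q_0=0$. Given $q_{n-1}$, the sets
\[ \{f\in U_V:\dist(f1_{[1,r]},V)<\ep_{n+1}/3\},\qquad r>q_{n-1}, \]
are relatively weak$^*$ open. They cover $U_V$ because the basis is shrinking. By compactness, choose $q_n$ so that those with $r\le q_n$ already cover $U_V$.

Let $H_n$ consist of the $h\in U_{E'}$ supported in $(q_{n-2},q_n]$ with $\dist(h,V)\le2\ep_n/3$. This set is norm compact. Cover it by finitely many open balls of radius $\ep_n$, each meeting $H_n$ and centered in $V$, and let $G_n$ be the set of centers. Each $g\in G_n$ satisfies $\|g\|\le2$, and $|g_\gamma|\le\ep_n$ for $\gamma\le q_{n-2}$. Hence $G=\{0\}\cup\bigcup_nG_n$ is null.

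For $f\in U_V$, put $r_0=0$ and pick $r_n\in(q_{n-1},q_n]$ with $\dist(f1_{[1,r_n]},V)<\ep_{n+1}/3$. If $J_n=(r_{n-1},r_n]$, then $f1_{J_n}\in H_n$, so a suitable $g_n$ exists in $G_n$.

\claim{Case 2}$\Gamma$ is arbitrary.\\
Say that $A\subseteq\Gamma$ is {\em reducing} if $f1_A\in V$ for all $f\in V$. The reducing sets form an algebra. Since the basis is shrinking, this algebra is closed under arbitrary unions.

Every $\gamma$ lies in a countable reducing set. To see this, let $A_1=\{\gamma\}$. Given a countable set $A_j$, choose countably many members of $U_V$ whose restrictions to $A_j$ are norm dense in $\{f1_{A_j}:f\in U_V\}$. Add their supports to $A_j$ to form $A_{j+1}$. Let $A=\bigcup_jA_j$. For $f\in U_V$ there are $f^j\in U_V$, supported in $A$, with $\|(f^j-f)1_{A_j}\|\to0$. Then $f^j\to f1_A$ weak$^*$, so $f1_A\in V$.

Well order these countable sets and remove from each the union of its predecessors. This gives a partition of $\Gamma$ into countable reducing sets $\Gamma_\alpha$.

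Reindex the given numbers as $\ep_{r,i,n}$, where $r\ge0$, $1\le i\le m(2^{-r-1})$ and $n\ge1$. Apply Case 1 to the space of members of $V$ supported in $\Gamma_\alpha$, with the sequence $(\min_i\ep_{r,i,n})_n$. Call the resulting null set $G_{\alpha,r}$. Then $G=\bigcup_{\alpha,r}2^{-r}G_{\alpha,r}$ is null.

Let $f\in U_V$. By (\ref{count}), fewer than $m(2^{-r-1})$ indices $\alpha$ satisfy $2^{-r-1}<\|f1_{\Gamma_\alpha}\|\le2^{-r}$. For the $i$-th of them, decompose $2^rf1_{\Gamma_\alpha}$ by means of $G_{\alpha,r}$ and multiply by $2^{-r}$. This produces sets $J_{r,i,n}$ and elements $g_{r,i,n}\in G$ with the required estimates. For the unused triples take $\emptyset$ and $0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{embed}]
Let $Y$ be a quotient of $E$, and identify $Y'$ with a weak$^*$ closed subspace $V$ of $E'$. We may assume that $\delta_k\le4^{-k}$, and we put $\delta_0=1$. Let $G$ be given by Lemma \ref{cut} for $\ep_n=4^{-n}$. For $k\ge0$ let $\nu_k=\nu(\delta_{k+1})+1$. Let $L_k$ be the set of all $h\in U_V$ such that $\|h\|_\infty\le3\cdot2^{-k}$ and
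\[ h=\frac{2^k}{p}(g_1+\dots+g_{\nu_k}) \]
for some $g_1,\dots,g_{\nu_k}\in G$ and some integer $1\le p\le2^{k+1}$. Give $L=\bigcup_kL_k$ the weak$^*$ topology.

A finite power of $G$ is compact and of finite height. These properties pass to continuous Hausdorff images, closed subsets and finite unions. So every finite union of the sets $L_k$ has them. Each neighborhood of $0\in L$ contains all but finitely many $L_k$, whence $L$ is compact. Each nonzero point has a neighborhood that meets only finitely many $L_k$, whence $L^{(\omega)}\subseteq\{0\}$.

We show that $L$ norms $Y$. Fix $f\in U_V$ and take $J_n$ and $g_n$ from the lemma. Let $k(n)$ be the largest $k\in\{0,\dots,n\}$ with $\|f1_{J_n}\|_\infty\le\delta_k$. Set
\[ I_k=\{n:k(n)=k\},\qquad A_k=\bigcup_{n\in I_k}J_n,\qquad h_k=\sum_{n\in I_k}g_n . \]
If $n\in I_k$, then either $n=k$, or $n>k$ and $\|f1_{J_n}\|_\infty>\delta_{k+1}$. By (i), $I_k$ has at most $\nu_k$ elements. Moreover $\|h_k-f1_{A_k}\|\le\sum_{n\in I_k}4^{-n}\le2\cdot4^{-k}$, and these errors sum to at most $1/3$. Together with (ii), this gives
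\[ \|h_k\|<2,\qquad\|h_k\|_\infty\le3\cdot4^{-k},\qquad\sum_{k\ge0}\|h_k\|\le B+2,\qquad\Bigl\|f-\sum_{k\ge0}h_k\Bigr\|\le\frac13 . \]
Let $p_k$ be the least integer greater than $2^k\|h_k\|$, and let $\lambda_k=2^{-k}p_k$. Then $h_k/\lambda_k\in L_k$ and $\sum_k\lambda_k\le B+4$. If $y\in Y$ and $f$ is chosen with $f(y)=\|y\|$, we obtain
\[ \frac23\|y\|\le\sum_kh_k(y)\le(B+4)\max_{h\in L}|h(y)|\le(B+4)\|y\| . \]
Thus evaluation on $L$ is the required embedding.

If $\Gamma$ is countable, so is $L$. By the Mazurkiewicz--Sierpi\'nski theorem, $L$ is then homeomorphic to $[0,\beta]$ for some $\beta\le\omega^\omega$. Hence $C(L)$ is isometric to a subspace of $C(\omega^\omega)$.
\end{pf}

\section{Modular sequence spaces}

By an {\em Orlicz function} we mean a continuous convex $M:[0,\infty)\to[0,\infty)$ that vanishes at $0$ but not identically. It is {\em non-degenerate} if it has no other zero; we do not assume this. Note that $M(t)/t$ is non-decreasing.

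Let $\bM=(M_\gamma)_{\gamma\in\Gamma}$ be any family of Orlicz functions, and put $\sigma(x)=\sum_\gamma M_\gamma(|x_\gamma|)$ for $x\in\mathbb{R}^\Gamma$. The associated {\em modular sequence space} is
\[ h_{\bM}=\{x:\sigma(Kx)<\infty\mbox{ for all }K\},\qquad\|x\|=\inf\{\rho>0:\sigma(x/\rho)\le1\}. \]
The unit vectors form a $1$-unconditional basis, the unit ball is $\{\sigma\le1\}$, and $\sigma$ is additive on disjointly supported vectors. When all $M_\gamma$ equal $M$ we write $h_M(\Gamma)$, so that $h_M=h_M(\N)$.\medskip

\noindent{\bf Definition\ } A {\em test sequence} is a sequence $z_n=t_ne_{\gamma_n}$, with $t_n>0$ and distinct $\gamma_n$, whose {\em weights} $w_n=M_{\gamma_n}(t_n)$ satisfy
\[ w_n>0,\qquad w_n\to0,\qquad\sum_nw_n=\infty . \]
For $K\ge1$, it is {\em $K$-bounded} if $\sup_nM_{\gamma_n}(Kt_n)/M_{\gamma_n}(t_n)<\infty$.

\begin{thm}\label{space}
For $E=h_{\bM}$ the following are equivalent.\\
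(a) No test sequence is $K$-bounded for all $K$ simultaneously.\\
(b) $E$ is isomorphically polyhedral.\\
(c) $E$ has an LFC bump.
\end{thm}

Claim 1 below is a form of the gluing device of \cite[Theorem 4]{L1} and \cite[Theorem 4]{FPST2}. Here it is iterated, with a new dilation at each stage. The necessity of (a) is proved by a greedy construction, in the spirit of \cite{PWZ} and \cite[Theorem 5]{L1}.\medskip

\begin{pf}
(a) $\Rightarrow$ (b) and (c). Let $\Omega=\{(\gamma,t):M_\gamma(t)>0\}$. For $(\gamma,t)\in\Omega$ and $u\ge0$ we have
\begin{equation}\label{line}
\ell_{\gamma,t}(u):=M_\gamma(t)\max\{u/t-1,0\}\le M_\gamma(u).
\end{equation}
For $S\subseteq\Omega$ put
\[ \Phi_S(x)=\sum_\gamma\sup\{\ell_{\gamma,t}(|x_\gamma|):(\gamma,t)\in S\}, \]
where $\sup\emptyset=0$. Then $\Phi_S\le\sigma$, and the choice $t=|x_\gamma|/2$ shows that $\Phi_\Omega(x)\ge\sigma(x/2)$. Also $0\le\Phi_S-\Phi_{S'}\le\Phi_{S\setminus S'}$ for $S'\subseteq S$.

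Let $\mathcal F$ be the class of convex functions $\Psi:E\to[0,\infty)$ such that $\Psi(x)\le\Psi(y)$ whenever $|x|\le|y|$, and such that each $x$ satisfies $\Psi(x)=\Psi(x1_A)$ for some finite set $A$. Call $S$ {\em good} if for every $\ep>0$ there is $\Psi\in\mathcal F$ with $\Phi_S\le\Psi\le\Phi_S+\ep$. Our aim is to show that $\Omega$ is good.

\claim{Claim 1}Let $S_j\subseteq S$, and suppose that $\Phi_{S\setminus S_j}(x)=O(2^{-j})$ for each $x\in E$. If infinitely many $S_j$ are good, then $S$ is good.\\
Let $J$ be the set of $j\ge2/\ep$ for which $S_j$ is good. For $j\in J$ take $\Psi_j\in\mathcal F$ with $\Phi_{S_j}\le\Psi_j\le\Phi_{S_j}+1/j$. Put $\Psi=\sup_{j\in J}(\Psi_j+1/j)$, so that $\Psi\le\Phi_S+\ep$. For fixed $x$, the numbers $\Psi_j(x)+1/j$ tend to $\Phi_S(x)$ and are eventually larger than this limit. Hence $\Psi(x)>\Phi_S(x)$, and the supremum is attained at some $j$. If $\Psi_j(x1_A)=\Psi_j(x)$, then $\Psi(x1_A)=\Psi(x)$. Thus $\Psi\in\mathcal F$.

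\claim{Claim 2}If $S$ is not good and $k\in\N$, then for all large $j$ the set
\[ S_j=\{(\gamma,t)\in S:M_\gamma(2^kt)\le2^jM_\gamma(t)\} \]
is not good.\\
If $(\gamma,t)\in S\setminus S_j$ and $u>t$, then $\ell_{\gamma,t}(u)\le2^{-j}M_\gamma(2^kt)\,u/t\le2^{-j}M_\gamma(2^ku)$. So $\Phi_{S\setminus S_j}(x)\le2^{-j}\sigma(2^kx)$, and Claim 1 applies.\smallskip

Suppose that $\Omega$ is not good. Repeated use of Claim 2 gives numbers $C_k\ge2^{k+1}$ such that none of the sets
\[ \Omega_m=\{(\gamma,t)\in\Omega:M_\gamma(2^kt)\le C_kM_\gamma(t)\mbox{ for }1\le k\le m\} \]
is good. Let $\tau_{m,\gamma}$ be the largest $t$ with $(\gamma,t)\in\Omega_m$ and $M_\gamma(t)\le1/m$, or $0$ if there is no such $t$. The maximum exists because $M_\gamma$ is continuous, non-decreasing and unbounded.

\claim{Claim 3}$\sum_\gamma M_\gamma(\tau_{m,\gamma})=\infty$ for every $m$.\\
Fix $m$, write $\tau_\gamma=\tau_{m,\gamma}$, and assume that the sum is finite. Then $\{\gamma:\tau_\gamma>0\}$ is the union of an increasing sequence of finite sets $F_j$ with $\sum_{\gamma\notin F_j}M_\gamma(\tau_\gamma)\le2^{-(m+1)j}$. Put
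\[ S_j=\{(\gamma,t)\in\Omega_m:\gamma\in F_j\mbox{ or }M_\gamma(t)>1/m\}. \]
An index $\gamma$ contributes to $\Phi_{S_j}(x)$ only if $\gamma\in F_j$ or $M_\gamma(|x_\gamma|)>1/m$. Hence $\Phi_{S_j}\in\mathcal F$, and $S_j$ is good.

Fix $x\in E$. Take $j$ so large that $F_j$ contains every $\gamma$ with $\tau_\gamma>0$ and $M_\gamma(|x_\gamma|)>1/m$. Let $(\gamma,t)\in\Omega_m\setminus S_j$, and write $u=|x_\gamma|$ and $R(s)=M_\gamma(s)/s$. Then $\gamma\notin F_j$, $0<t\le\tau_\gamma$ and $M_\gamma(u)\le1/m$. If $u\le2^{mj}\tau_\gamma$, we have
\[ \ell_{\gamma,t}(u)\le R(\tau_\gamma)u\le2^{mj}M_\gamma(\tau_\gamma). \]
Otherwise, consider $s=2^{-mi}u$ with $1\le i\le j$. Since $s>\tau_\gamma$ and $0<M_\gamma(s)\le1/m$, the pair $(\gamma,s)$ lies in $\Omega\setminus\Omega_m$. So for some $k\le m$,
\[ R(2^ms)\ge R(2^ks)>2^{-k}C_kR(s)\ge2R(s). \]
Combining these $j$ inequalities gives $R(u)\ge2^jR(t)$, and so $\ell_{\gamma,t}(u)\le2^{-j}M_\gamma(u)$. Summation over $\gamma$ now yields $\Phi_{\Omega_m\setminus S_j}(x)\le2^{-j}(1+\sigma(x))$. By Claim 1, $\Omega_m$ is good. This contradiction proves Claim 3.\smallskip

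Choose disjoint finite sets $D_m\subseteq\{\gamma:\tau_{m,\gamma}>0\}$ with $\sum_{\gamma\in D_m}M_\gamma(\tau_{m,\gamma})\ge1$. The vectors $\tau_{m,\gamma}e_\gamma$, $\gamma\in D_m$, listed in order of increasing $m$, form a test sequence. It is $2^k$-bounded for every $k$, contrary to (a). Therefore $\Omega$ is good.

We thus have $\Psi\in\mathcal F$ with $\sigma(x/2)\le\Psi(x)\le\sigma(x)+1$. The set $\{\Psi\le2\}$ lies between $U_E$ and $4U_E$. Its gauge $|||\cdot|||$ is an equivalent norm for which the basis is $1$-unconditional. If $|||x|||=1$, then $\Psi(x1_A)=\Psi(x)=2$ for some finite $A$. Since $\Psi$ is convex and $\Psi(0)\le1$, this forces $|||x1_A|||=1$. If $f$ norms $x1_A$, then $f1_A$ norms $x$. So the new norm has a boundary of finitely supported functionals, and Theorem \ref{fpst} gives (b) and (c).\medskip

\noindent(b) or (c) $\Rightarrow$ (a). Suppose that a test sequence $(z_n)$, with weights $w_n$, is $K$-bounded for all $K$. Let $E_0$ be its closed span. Under (b), $E_0$ has an LFC bump by Fonf's theorem and Theorem \ref{fpst}(a). Under (c), we obtain one by translation and restriction. We may assume that this bump $b$ satisfies $b(0)\ne0$ and vanishes outside $U_{E_0}$.

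For a finite sum $y=\sum a_nz_n$ with $|a_n|\le1$, put $w(y)=\sum_{a_n\ne0}w_n$. For each $K$, $\sigma(Ky)$ is at most a constant multiple of $w(y)$. Hence
\begin{equation}\label{small}
\|y\|\to0\quad\mbox{as}\quad w(y)\to0 .
\end{equation}
Call such a sum $y$ {\em admissible} if $w(y)\le2\sigma(y)$.

Let $x_0=0$. Given an admissible $x_k$ with $b(x_k)=b(0)$, consider the admissible $y$, disjoint from $x_k$, for which $b(x_k+y)=b(0)$. These include $y=0$. For each of them $x_k+y$ is admissible and lies in the unit ball, so $w(x_k+y)\le2$. Let $s_k$ be the supremum of $w(y)$ over these $y$. Choose one of them, $y_k$, with $w(y_k)\ge s_k/2$, and put $x_{k+1}=x_k+y_k$. Then $\sum_kw(y_k)\le2$. Therefore $s_k\to0$, and by (\ref{small}) the sequence $(x_k)$ converges to some $x$.

On some open ball of radius $2\delta$ about $x$, the function $b$ depends only on functionals $f_1,\dots,f_d$, where $d\ge1$. Take $\theta>0$ such that $w(y)\le4\theta$ implies $\|y\|<\delta$. Fix $k$ with $\|x_k-x\|<\delta$ and $s_k<\theta$. There is a finite set $I$ of indices, none used in $x_k$, such that $w_n\le\theta/d$ on $I$ and $3\theta\le\sum_{n\in I}w_n\le4\theta$. Let $(a_n)$ be an extreme point of
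\[ \Bigl\{a\in[-1,1]^I:f_i\Bigl(\sum_{n\in I}a_nz_n\Bigr)=0\mbox{ for }1\le i\le d\Bigr\}. \]
Then $|a_n|=1$ with at most $d$ exceptions. So $y=\sum_{n\in I}a_nz_n$ satisfies $2\theta\le\sigma(y)\le w(y)\le4\theta$. It is admissible, and $b(x_k+y)=b(x_k)$. Thus $s_k\ge2\theta$, a contradiction.
\end{pf}

Condition (a) of Theorem \ref{space} allows the offending $K$ to depend on the test sequence. Requiring one $K$ for all test sequences gives the criterion for quotients.

\begin{thm}\label{quot}
For $E=h_{\bM}$ the following are equivalent.\\
(a) There is $K\ge1$ such that no test sequence is $K$-bounded.\\
(b) Every quotient of $E$ embeds into a space $C(L)$, where $L$ is compact and $L^{(\omega)}$ has at most one point.\\
(c) Every quotient of $E$ is isomorphically polyhedral.\\
(d) $E$ embeds into $C(L)$ for some scattered compact space $L$.\\
If they hold and $\Gamma$ is countable, every quotient of $E$ embeds into $C(\omega^\omega)$. If they fail, $E$ has a quotient which is a separable modular sequence space without an LFC bump.
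\end{thm}

\begin{pf}
Rescaling the coordinates does not affect any of the conditions. So we assume that $M_\gamma(1)=1$. Then the basis is normalized, and $M_\gamma(t)\le t$ on $[0,1]$.\medskip

\noindent(a) $\Rightarrow$ (b). We first show that for every $\ep>0$ there is $\eta(\ep)>0$ such that
\begin{equation}\label{flat}
\sigma(Kx)\le1\ \mbox{ and }\ \sup_\gamma M_\gamma(|x_\gamma|)\le\eta(\ep)\quad\Longrightarrow\quad\sigma(x)\le\ep .
\end{equation}
If not, there are vectors $x^j$ with $\sigma(Kx^j)\le1$, $\sigma(x^j)>\ep$ and $\sup_\gamma M_\gamma(|x^j_\gamma|)\to0$. The coordinates at which the inequality
\[ M_\gamma(K|x^j_\gamma|)\le(2/\ep)M_\gamma(|x^j_\gamma|) \]
fails contribute at most $\ep/2$ to $\sigma(x^j)$. The contribution of any fixed finite set tends to $0$. After passing to a subsequence, we can therefore find disjoint finite sets $D_j$ with $\sigma(x^j1_{D_j})\ge\ep/4$, on which the inequality holds and $M_\gamma(|x^j_\gamma|)>0$. The vectors $|x^j_\gamma|e_\gamma$, $\gamma\in D_j$, form a $K$-bounded test sequence. This contradicts (a) and proves (\ref{flat}).

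We now check the hypotheses of Theorem \ref{embed}. Given $\delta>0$, take integers $m\ge K/\delta$ and $n\ge1/\eta(1/m)$. Suppose that $f\in U_{E'}$ and that $|f_\gamma|>\delta$ on a set $A$ of $mn$ points. The vector
\[ x=\frac1{Kn}\sum_{\gamma\in A}\operatorname{sgn}(f_\gamma)e_\gamma \]
splits into $m$ disjoint vectors with $n$ coordinates each. To each of them (\ref{flat}) applies with $\ep=1/m$. So $\sigma(x)\le1$, while $f(x)>m\delta/K\ge1$. This is impossible, and (i) follows.

For (ii), put $\eta_k=\eta(2^{-k})$ and $\delta_k=2^{-k}\eta_k$. Let $f$ and $A_k$ be as in (ii), and let $x^k\in U_E$ be supported in $A_k$ for $1\le k\le l$. Write $x^k=u^k+v^k$, where $u^k$ is the restriction of $x^k$ to the set where $M_\gamma(|x^k_\gamma|)>\eta_k$. This set has at most $1/\eta_k$ points, and $|x^k_\gamma|\le1$. Hence $|f(u^k)|\le2^{-k}$. By (\ref{flat}), $\sigma(v^k/K)\le2^{-k}$, so $\|\sum_kv^k\|\le K$. Thus $\sum_kf(x^k)\le K+1$, and (ii) holds with $B=K+1$. Theorem \ref{embed} gives (b) and the assertion about countable $\Gamma$.\medskip

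\noindent(b) $\Rightarrow$ (c) and (d). A space $L$ as in (b) is scattered. It is also the union of the discrete sets $L^{(\omega)}$ and $L^{(n)}\setminus L^{(n+1)}$, $n\ge0$. Theorem \ref{fpst}(a), applied to the point evaluations and their negatives, shows that $C(L)$ is isomorphically polyhedral. So are its subspaces.\medskip

\noindent(c) $\Rightarrow$ (a). If (a) fails, there is a $4^k$-bounded test sequence for every $k\in\N$. Summing far terms of these sequences, we obtain constants $C_k$ and disjoint, finitely supported vectors $z_{n,k}\ge0$, $1\le k\le n$, with
\[ 1/n\le\sigma(z_{n,k})\le2/n,\qquad\sigma(4^kz_{n,k})\le C_k/n . \]
For $z=z_{n,k}$ define
\[ f_{n,k}(x)=\frac1{\sigma(z)}\sum_{z_\gamma>0}M_\gamma(z_\gamma)\frac{x_\gamma}{z_\gamma}. \]
Then $f_{n,k}(z_{n,k})=1$, and $|f_{n,k}(x)|\le1+n\sigma(x)$ by (\ref{line}). The functional $f_n=\sum_{k=1}^n2^{-k}f_{n,k}$ obeys the same bound. Let $A_n$ be its support, a finite set. For $u\ge0$ put
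\[ N_n(u)=\min\{\sigma(x):x=x1_{A_n},\ f_n(x)=u\}. \]
The minimum exists because $\sigma$ is continuous and coercive on the span of $\{e_\gamma:\gamma\in A_n\}$. The same formula defines a finite even convex function on $\mathbb R$ that vanishes at $0$, and $N_n(u)\ge(u-1)/n$. Thus $\mathbf N=(N_n)$ is a sequence of Orlicz functions. Since $f_n(4^kz_{n,k})=2^k$, we have
\[ N_n(2)\ge1/n,\qquad N_n(2^k)\le C_k/n\quad(1\le k\le n). \]
So $(2e_n)$ is a test sequence for $\mathbf N$ that is $K$-bounded for all $K$. By Theorem \ref{space}, $h_{\mathbf N}$ is not isomorphically polyhedral and has no LFC bump.

Finally, put $Qx=(f_n(x))_n$. The sets $A_n$ are disjoint, so $\sum_nN_n(K|f_n(x)|)\le\sigma(Kx)$ for all $K$. Hence $Q$ maps $E$ into $h_{\mathbf N}$ with norm at most $1$. By the definition of $N_n$, the set $Q(U_E)$ contains every finitely supported vector in the unit ball of $h_{\mathbf N}$. These vectors are dense in that ball, so $Q$ is a quotient map. Thus (c) fails, and the last assertion of the theorem is proved as well.\medskip

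\noindent(d) $\Rightarrow$ (a). Let $T:E\to C(L)$ satisfy $\|x\|\le\|Tx\|\le D\|x\|$. Suppose that some test sequence $(z_n)$ is $4D$-bounded, say $\sigma(4Dz_n)\le cw_n$. Let $E_0$ be its closed span. The functionals $x\mapsto(Tx)(l)$, $l\in L$, form a weak$^*$ compact set $W\subseteq E_0'$. As a metrizable continuous image of a scattered compact space, $W$ is countable; write $W=\{f_1,f_2,\dots\}$. Since $C(L)$ contains no copy of $\ell^1$, the unconditional basis $(z_n)$ of $E_0$ is shrinking.

Put $\ep=\min\{1/4,1/(2c)\}$ and $\ep_i=2^{-i}\ep$ for $i\in\N$. Choose disjoint finite sets $I_i$ such that, with $E_i=\operatorname{span}\{z_n:n\in I_i\}$,
\[ \sum_{n\in I_i}w_n\ge1,\qquad\max_{n\in I_i}w_n\le\ep_i,\qquad\|f_j|_{E_i}\|\le\ep_i/i\quad(j\le i). \]
The functions $\phi_i(f)=\min\{1,\|f|_{E_i}\|/\ep_i\}$ are continuous on $W$, uniformly bounded and pointwise null. So they are weakly null in $C(W)$. By Mazur's theorem, some finite convex combination satisfies $\sum\lambda_i\phi_i\le\ep$. For each $i$ occurring in it, let $x_i$ be the sum of the $z_n$ over a subset of $I_i$ chosen so that $\lambda_i\le\sigma(x_i)\le\lambda_i+\ep_i$. Then $x=\sum x_i$ satisfies $1\le\sigma(x)\le2$, and hence $1\le\|x\|\le2$.

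Given $f\in W$, let $x'$ be the sum of those $x_i$ for which $\phi_i(f)=1$. Then $\sigma(x')\le2\ep$, so $\sigma(4Dx')\le1$ and $|f(x')|\le1/4$. Every other $x_i$ satisfies $|f(x_i)|\le2\ep_i$. Therefore $\|Tx\|\le1/4+2\ep<1\le\|x\|$, a contradiction. Thus (a) holds with $K=4D$.
\end{pf}

For a single function we obtain the promised sharpening of Theorem \ref{leung}.

\begin{cor}\label{orlicz}
Let $M$ be a non-degenerate Orlicz function and $\Gamma$ an infinite set. The following are equivalent.\\
(a) $\lim_{t\to0}M(Kt)/M(t)=\infty$ for some $K<\infty$.\\
(b) Every quotient of $h_M(\Gamma)$ is isomorphically polyhedral.\\
(c) Every quotient of a subspace of $h_M$ embeds into $C(\omega^\omega)$.
\end{cor}

\begin{pf}
The coefficients of a test sequence tend to $0$. Conversely, any positive null sequence becomes the coefficient sequence of a test sequence once its terms are repeated often enough. So a $K$-bounded test sequence exists exactly when $\liminf_{t\to0}M(Kt)/M(t)<\infty$. Now apply Theorem \ref{quot}, recalling that a quotient of a subspace is a subspace of a quotient.
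\end{pf}

\noindent{\bf Remark\ } For the spaces $h_M$, the equivalence of (a) and (d) in Theorem \ref{quot} is the result of \cite{L2} mentioned earlier. The proof above is quantitative. Condition (a) embeds all quotients with distortion at most $\frac32(K+5)$, while an embedding of $E$ alone with distortion $D$ gives (a) with $K=4D$. Hence the best distortion and the infimum of the constants $K$ in (a) agree up to absolute factors.

\section{A counterexample}

The space of H\'ajek and Johanis \cite{HJ} has an LFC bump and fails (\ref{LC}). By Theorem \ref{space} it is isomorphically polyhedral, and by Corollary \ref{orlicz} one of its quotients is not. So as not to depend on their construction, we give a function with the same behavior for which both criteria can be checked by hand.

\begin{thm}
There is a non-degenerate Orlicz function $M$ such that $h_M$ is isomorphically polyhedral, while some quotient of $h_M$ with an unconditional basis has neither an equivalent polyhedral norm nor an LFC bump.
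\end{thm}

\begin{pf}
Let $(k_j)$ be a sequence of positive integers in which every positive integer occurs infinitely often. Form $(r_n)_{n\ge1}$ by concatenating the strings
\[ (\,j+2,\ \underbrace{k_j+2,\dots,k_j+2}_{k_j\ \mathrm{terms}}\,),\qquad j=1,2,\dots . \]
Put $M(0)=0$, $M(1)=1$ and $M(2^{-n})=(r_1\cdots r_n)^{-1}$. Let $M$ be affine on each interval $[2^{-n-1},2^{-n}]$, $n\ge1$, and on $[1/2,\infty)$. Since $r_n\ge3$, the slope just to the right of $2^{-n}$ is at least $2^{n+1}M(2^{-n})$. This exceeds the slope just to the left. So $M$ is a non-degenerate Orlicz function.

\claim{Claim 1}$M$ fails (\ref{LC}).\\
If $n$ is the last position of a string with $k_j=k$, then $M(2^k2^{-n})/M(2^{-n})=(k+2)^k$. For each $k$ there are infinitely many such $n$.

\claim{Claim 2}No positive null sequence $(t_i)$ makes $M(Kt_i)/M(t_i)$ bounded for every $K$.\\
Suppose that $(t_i)$ does, and let $2^{-n_i-1}<t_i\le2^{-n_i}$. For fixed $k\ge0$ and large $i$,
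\[ r_{n_i}r_{n_i-1}\cdots r_{n_i-k}=\frac{M(2^{k+1-n_i})}{M(2^{-n_i})}\le\frac{M(2^{k+2}t_i)}{M(t_i)}, \]
so these products are bounded in $i$. The case $k=0$ gives an integer $p$ with $r_{n_i}\le p$ for large $i$. Let $j_i$ be the number of the string containing position $n_i$, so that $j_i\to\infty$. Either $n_i$ is the first position of that string, or $k_{j_i}\le p$. In both cases $j_i+2$ occurs among $r_{n_i},\dots,r_{n_i-p}$. This contradicts the case $k=p$.\smallskip

By Claim 2 and Theorem \ref{space}, $h_M$ is isomorphically polyhedral. By Claim 1, condition (a) of Theorem \ref{quot} fails. The space $h_{\mathbf N}$ constructed in the proof of that theorem is the required quotient.
\end{pf}

Theorem \ref{embed} does not refer to a modular, but the necessity arguments in \S2 depend on one. We do not know whether conditions (c) and (d) of Theorem \ref{quot} remain equivalent for all Banach spaces with a symmetric basis.

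\end{document}
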